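\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\regime}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rng}{Rng}
\DeclareMathOperator{\Var}{Var}

\title[Long-range constraints via independent blocks]
{Random Walk with Long-Range Constraints\\ via Independent Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a simple random walk of length $n$, or a bridge, conditioned so that
its positions at any two times at odd distance at most $2d+1$ differ by one.
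Peled and Spinka proved a conjecture of Benjamini, Yadin and Yehudayoff by
showing that this model has a phase transition at $d=\log_2 n$. They also found
the order of the range and the variance for all $n$ and $d$, and the limiting
distributions at criticality.

We give a short proof of these results. The main step is to show that the walk,
and also one half of the bridge, has a density bounded by an absolute constant
with respect to a path made of independent, identically distributed blocks. The
same path is the local limit of the model.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite connected bipartite graph with a distinguished vertex $0$.
We write $\Hom(G)$ for the set of \emph{homomorphisms} from $G$ to $\Z$ that
vanish there,
\[
\Hom(G):=\{f\colon V(G)\to\Z \mid f(0)=0,\ |f(u)-f(v)|=1\text{ for every edge }uv\},
\]
and $\Rng(f)$ for the set of values of $f$, its \emph{range}. The study of the
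range of a uniform element of $\Hom(G)$ goes back to Benjamini,
H\"aggstr\"om and Mossel \cite{BHM}. The range is known to be small on
hypercubes \cite{Kahn,Galvin}, high-dimensional lattices \cite{Peled} and
expanders (see \cite{DP} and the references there).

This paper concerns two one-dimensional graphs, defined for $n,d\ge1$. The
\emph{line} $P_{n,d}$ has vertex set $\{0,\dots,n\}$, two vertices being
adjacent when their distance is odd and at most $2d+1$. For even $n$, the
\emph{torus} $T_{n,d}$ is defined by the same rule on $\Z/n\Z$. Benjamini,
Yadin and Yehudayoff \cite{BYY} conjectured that the typical range on the torus
passes from unbounded to bounded when $d$ crosses a constant multiple of
$\log n$. Peled and Spinka \cite{PS} proved this for both graphs, with threshold
$\log_2 n$ and in the quantitative form recalled in Section~\ref{sec:results}.
Theirs is the only earlier proof that we know.

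The argument of \cite{PS} works directly with the uniform measure. It follows
the jumps of a local average height, groups them into chains, and estimates the
numbers of jumps and chains by comparing configurations. On the torus it also
needs an FKG inequality, maps that insert and remove pairs of jumps, and an
analysis of the cyclic order of the chains. Our proof needs none of these
estimates or tools.

The idea is as follows. Apart from boundary pieces, a homomorphism is an
arbitrary concatenation of \emph{blocks}. There is one block for each sign
$\epsilon$ and integer $t\ge0$. It has length $2+(2d+1)t$ and changes the height
by $\epsilon t$. Choose $x$ so that the weights $x^{\text{length}}$ of the
blocks sum to one, and let $X$ be built from independent blocks with these
probabilities. Since the weights multiply, $X$ gives comparable probabilities
to all homomorphisms of a given length, uniformly in $d$. Estimates for sums of
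independent variables therefore pass to the line. On the torus, the
Cauchy--Schwarz inequality shows that many pairs of paths of length $n/2$ can be
glued, and this gives the same comparison for half of the torus. The critical
and supercritical regimes are handled by counting concatenations of blocks.

Several ingredients come from earlier work. Our blocks are the chains
($t\ge1$) and fluctuations ($t=0$) of \cite{PS}, treated as a single family,
and Lemma~\ref{lem:code} is a version of \cite[Lemma~4.4]{PS}. The use of the
independent signs of the chains, the approach to the critical regime by
enumeration, and the reversal of the first step in the variance bound also
follow \cite{PS}. Weighting by $x^{\text{length}}$ is the classical construction
of a constrained source of maximal entropy \cite{Shannon,ZW}. Bounding a return
probability by Cauchy--Schwarz and comparing half a bridge with a free walk are
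standard for random walks. What we add is the comparison with $X$, uniform in
$n$ and $d$ (Propositions~\ref{prop:line} and~\ref{prop:torus}), and the proof
built on it. No result of \cite{PS} is assumed.

\section{Main Results}\label{sec:results}

\subsection{Homomorphisms on the line and on the torus}
Let $f$ be uniform in $\Hom(P_{n,d})$ or in $\Hom(T_{n,d})$. A statement
applies to both graphs unless we specify one. Set
\[
\theta:=n2^{-d}\qquad\text{and}\qquad
\beta_r:=\binom nr2^{-dr}\le\frac{\theta^r}{r!}.
\]

\regime{The supercritical regime}
When $\theta\to0$, that is, $d-\log_2n\to\infty$, a typical homomorphism takes
three values.

\begin{thm}\label{thm:super}
For all $n,d,r\ge1$ we have $\Pr(|\Rng(f)|<3)\le2^{1-n/2}$ and
\[
\Pr\big(|\Rng(f)|\ge3+r\big)\le
\begin{cases}\beta_r&\text{on the line},\\ \beta_r^2&\text{on the torus}.\end{cases}
\]
Hence $\Pr(|\Rng(f)|=3)\to1$ if $n\to\infty$ and $\theta\to0$.
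\end{thm}

\begin{remark}
Let $V_0$ and $V_1$ be the sets of even and odd vertices, and let $\Omega_i$ be
the event that $f$ is constant on $V_i$. Then
$\Omega_0\cup\Omega_1=\{|\Rng(f)|\le3\}$, $|\Omega_0\cap\Omega_1|=2$ and
$|\Omega_i|=2^{|V_{1-i}|}$. In the above limit, $\Pr(\Omega_0)$ therefore tends
to $1/3$ on the line with $n$ even, and to $1/2$ in the other cases.
\end{remark}

\regime{The subcritical regime}
The next two theorems hold for all parameters, and give the order of growth
when $\theta\to\infty$.

\begin{thm}\label{thm:sub}
There are absolute constants $C,c>0$ such that for all $n,d\ge1$ and $\delta>0$,
\begin{gather*}
3+\lfloor c\sqrt\theta\rfloor-2^{1-n/2}\le\E|\Rng(f)|\le3+C\sqrt\theta,\\
\Pr\big(|\Rng(f)|<3+\lfloor\delta\sqrt\theta\rfloor\big)\le C\delta+2^{1-n/2}.
\end{gather*}
Hence $|\Rng(f)|\to\infty$ in probability if $\theta\to\infty$.
\end{thm}

\begin{thm}\label{thm:var}
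There are absolute constants $C,c>0$ such that on the line, for all $d\ge1$ and
$1\le k\le n$,
\[
\max\{ck2^{-d},1\}\le\Var(f(k))\le Ck2^{-d}+4.
\]
\end{thm}

\regime{The critical regime}
For an integer $a$, let $\gamma_a:=3$ if $a$ is even and $\gamma_a:=2\sqrt2$ if
$a$ is odd.

\begin{thm}\label{thm:crit}
Let $n\to\infty$ with fixed parity, and let $\theta\to\lambda\in(0,\infty)$.
Then $|\Rng(f)|$ converges in distribution to $2+|\Rng(Y)|$, where $Y$ is the
following path of random length.
\begin{enumerate}
\item On the line, $Y$ is a simple random walk with $N$ steps, where
\[
\Pr(N=r)\propto\frac{\gamma_{n-r}}{r!}\Big(\frac{\lambda}{2\sqrt2}\Big)^r,
\qquad r\ge0.
\]
\item On the torus, $Y$ is a simple random walk bridge with $2N$ steps, where
\[
\Pr(N=r)\propto\frac1{(r!)^2}\Big(\frac{\lambda}{4\sqrt2}\Big)^{2r},
\qquad r\ge0.
\]
\end{enumerate}
\end{thm}

\subsection{Local limits on the line}
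Throughout the paper, $x=x(d)$ is the positive solution of
\begin{equation}\label{eq:x}
2x^2+x^{2d+1}=1.
\end{equation}
Equivalently, $\Lambda:=x^{-2}$ solves $\Lambda^{d-1/2}(\Lambda-2)=1$.

\begin{thm}\label{thm:local}
Fix $d$ and let $n\to\infty$. Then $|\Hom(P_{n,d})|\sim C(d)x^{-n}$ for some
$C(d)>0$. Moreover, on the line, $f|_{[0,k]}$ converges in distribution to
$X|_{[0,k]}$ for every $k$, where $X$ is the path defined in
Section~\ref{sec:defs}.
\end{thm}

These statements contain Theorems and Corollaries 2.1--2.11 of \cite{PS}. Below,
$C$ and $c$ denote positive constants that depend on no parameter and may differ
between occurrences.

\section{Preliminaries}

We use three standard facts. First, if $S_0=0,S_1,S_2,\dots$ are the partial
sums of independent, centered, square-integrable variables, then Doob's
inequality \cite[Section~4.4]{Durrett} states that
\begin{equation}\label{eq:doob}
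\E\max_{i\le k}S_i^2\le4\,\E S_k^2.
\end{equation}

Second, let $K\sim\mathrm{Bin}(m,p)$ with $p>0$, and let $\sigma_K$ be the
largest atom of a sum of $K$ independent uniform signs. Then
$\sigma_K=2^{-K}\binom K{\lfloor K/2\rfloor}\le C/\sqrt{K+1}$ and
$\E\frac1{K+1}=\frac{1-(1-p)^{m+1}}{(m+1)p}$. By Jensen's inequality,
\begin{equation}\label{eq:binomial}
\E\sigma_K\le\frac C{\sqrt{(m+1)p}}.
\end{equation}

The third fact is needed only for Theorem~\ref{thm:local}.

\begin{thm}[Renewal theorem \cite{EFP}]\label{thm:renewal}
Let $\ell_1,\ell_2,\dots$ be independent copies of a positive integer-valued
variable with finite mean $\mu$, whose possible values have greatest common
divisor one. Then $\Pr(\ell_1+\dots+\ell_m=k\text{ for some }m)\to1/\mu$ as
$k\to\infty$.
\end{thm}

\section{Homomorphisms on the Line}\label{sec:line}

\subsection{Definitions}\label{sec:defs}
Set $L:=2d+1$. A \emph{path} is an integer-valued function on an interval of
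$\Z$ with steps $\pm1$, and its \emph{length} is its number of steps. We
concatenate paths by concatenating their steps. A path $g$ is \emph{legal} if
$|g(i)-g(j)|=1$ whenever $|i-j|$ is odd and at most $L$. Thus $\Hom(P_{n,d})$
consists of the legal paths on $[0,n]$ that start at height $0$.

An interior point of a path is \emph{straight} if the steps before and after it
are equal. A path with no straight points is a \emph{zigzag}. The zigzag between
two consecutive straight points is called a \emph{gap}.

A \emph{tile} is a zigzag of length $2$ (a \emph{short} tile) or of length $L$
(a \emph{long} tile). Its \emph{sign} is its first step. A short tile returns to
its initial height. A long tile of sign $\epsilon$ changes the height by
$\epsilon$, and its last step is $\epsilon$. For $\epsilon=\pm1$ and $t\ge0$,
the \emph{block} $(\epsilon,t)$ consists of $t$ long tiles followed by one short
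tile, all of sign $\epsilon$. For example, when $d=1$ the block $(+1,2)$ has
steps
\[
{+}\,{-}\,{+}\ \big|\ {+}\,{-}\,{+}\ \big|\ {+}\,{-}.
\]
Every long tile of a block ends at a straight point.

A \emph{word} is a finite sequence $w=((\epsilon_i,t_i))_{i=1}^m$ of blocks,
with no restrictions. Its length is $|w|:=\sum_i(2+Lt_i)$. We put
\[
S_i:=\epsilon_1t_1+\dots+\epsilon_it_i,\qquad 0\le i\le m,
\]
and call $S_m$ the \emph{displacement} of $w$. For $j\ge1$ and a nonempty word
$w$, the path $\langle j,w\rangle$ starts at height $0$ with the zigzag of
length $j$ whose last step is $\epsilon_1$, and continues with the blocks of
$w$. Its first straight point is $j$. We call $(j,w)$ an \emph{$n$-code} if
$j+|w|\in\{n,n+1\}$.

Finally, let $q:=x^L$, so that $x^2=(1-q)/2$ by \eqref{eq:x}. Take independent
variables $J$, $\epsilon_i$, $t_i$ ($i\ge1$), where the $\epsilon_i$ are uniform
signs and
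\[
\Pr(J=j)=(1-x)x^{j-1}\quad(j\ge1),\qquad \Pr(t_i=t)=(1-q)q^t\quad(t\ge0).
\]
Let $W:=((\epsilon_i,t_i))_{i\ge1}$, and define the infinite path
$X:=\langle J,W\rangle$. A given block has probability
$\frac12(1-q)q^t=x^{2+Lt}$, so that
\begin{equation}\label{eq:weight}
\Pr(W\text{ begins with the word }w)=x^{|w|}.
\end{equation}
We write $\ell_i:=2+Lt_i$, $\mu:=\E\ell_1$ and $M_k:=\max_{i\le k}|S_i|$, where
the $S_i$ are those of $W$.

\subsection{Main lemmas}
The first two lemmas describe the legal paths.

\begin{lemma}\label{lem:gaps}
A path is legal if and only if each of its gaps of odd length has length at
least $L$.
\end{lemma}

\begin{proof}
If $[y,z]$ is a gap of odd length, then $|g(z+1)-g(y-1)|=3$, which violates
legality when $z-y\le L-2$. Conversely, suppose that $g$ is not legal, and take
$i<j$ with $|g(j)-g(i)|\ge3$ and $j-i$ minimal. Then $j-i\le L$ and
$|g(j)-g(i)|=3$. By minimality, on $[i+1,j-1]$ the path takes only the two
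values strictly between $g(i)$ and $g(j)$. This interval is therefore a gap, of
odd length $j-i-2<L$.
\end{proof}

\begin{lemma}\label{lem:code}
The map $(j,w)\mapsto g:=\langle j,w\rangle|_{[0,n]}$ is a bijection from the
$n$-codes to the elements of $\Hom(P_{n,d})$ other than the two zigzags.
Moreover,
\begin{equation}\label{eq:range}
|\Rng(g)|=3+\max_iS_i-\min_iS_i.
\end{equation}
\end{lemma}

\begin{proof}
Every straight point of $g$ is an endpoint of a tile, so every gap is a union of
tiles. A gap of odd length must then contain a long tile, and $g$ is legal by
Lemma~\ref{lem:gaps}. It is not a zigzag, as the point $j\le n-1$ is straight.

Conversely, let $g$ be legal and not a zigzag. In a code for $g$, the number $j$
must be the first straight point, all straight points must be endpoints of
tiles, and all long tiles must end at straight points. This leaves only one way
to proceed. Cut each gap into short tiles, followed by one long tile if its
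length is odd. Cut the zigzag after the last straight point into short tiles,
first prolonging it by one step if its length is odd. Lemma~\ref{lem:gaps} shows
that these cuts can be made. Each long tile is then followed by a tile of the
same sign, so the tiles group into blocks and we obtain a code for $g$.

Each tile stays within distance one of its initial height, and the initial
zigzag stays within distance one of $g(j)$. Hence $g-g(j)$ takes values in
$[\min S_i-1,\max S_i+1]$. On the other hand, only short tiles separate an
endpoint of a block from the last straight point at or before it. So each
$g(j)+S_i$ is the height of a straight point, whose neighbors have the heights
$g(j)+S_i\pm1$. This proves \eqref{eq:range}.
\end{proof}

Taking $j=1$ in the lemma shows that distinct words have distinct sequences of
steps. We next estimate the fluctuations of $X$.

\begin{lemma}\label{lem:X}
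For all $k\ge1$ and $h\in\Z$,
\[
\E M_k^2\le24\,k2^{-d}\qquad\text{and}\qquad
\Pr(X(k)=h)\le\frac C{\sqrt{1+k2^{-d}}}.
\]
\end{lemma}

\begin{proof}
The identity $x^2=(1-q)/2$ gives in turn $x<2^{-1/2}$, $q<2^{-L/2}<1/2$ and
$x>1/2$. It also gives $2^{L/2}q=(1-q)^{L/2}\ge1-\frac L22^{-L/2}\ge0.4$. Thus
\begin{equation}\label{eq:xq}
\tfrac12<x<\tfrac34\qquad\text{and}\qquad\tfrac14\,2^{-d}\le q\le2^{-d}.
\end{equation}
Consequently $\E t_1^2=q(1+q)/(1-q)^2\le6\cdot2^{-d}$, and the first bound
follows from \eqref{eq:doob}. We also obtain $\E\ell_1^2\le C$ and
$\E J^2\le C$.

Let $m:=\lfloor k/(2\mu)\rfloor$, and let $A$ be the event that the first $m+1$
blocks of $X$ are completed by time $k$. Markov's inequality for the second
moment gives
\[
\Pr(A^c)\le\Pr\Big(J+\ell_1+\sum_{i=2}^{m+1}(\ell_i-\mu)>\frac k2\Big)\le\frac Ck.
\]
The number $K$ of indices $2\le i\le m+1$ with $t_i=1$ is $\mathrm{Bin}(m,p)$,
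where $p=q(1-q)\ge2^{-d}/8$. Condition on $J$, on all the $t_i$, and on the
signs of all blocks but these $K$. On $A$, the value $X(k)$ is then a constant
plus a sum of $K$ independent uniform signs. By \eqref{eq:binomial},
\[
\Pr(X(k)=h)\le\Pr(A^c)+\E\sigma_K\le\frac C{\sqrt{k2^{-d}}}.
\]
Since the probability is also at most one, the second bound follows.
\end{proof}

We now compare the uniform measure with $X$. Let $W_k$ be the longest initial
word of $W$ that has length at most $k$. It may be empty.

\begin{lemma}\label{lem:atoms}
For every $k\ge1$, every $g\in\Hom(P_{k,d})$ and every word $w$ with $|w|\le k$,
\[
\Pr(X|_{[0,k]}=g)\ge\tfrac14x^k\qquad\text{and}\qquad\Pr(W_k=w)\le2x^k.
\]
\end{lemma}

\begin{proof}
If $g$ has the $k$-code $(j,v)$, then by \eqref{eq:weight} its probability is at
least $(1-x)x^{j-1+|v|}\ge(1-x)x^k$. If $g$ is a zigzag, its probability is
$\frac12\Pr(J\ge k)=\frac12x^{k-1}$. Next, for integer $s\ge0$ we have
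$\Pr(\ell_1>s)=\Pr(Lt_1\ge s-1)\le q^{(s-1)/L}=x^{s-1}$. Hence
\[
\Pr(W_k=w)=x^{|w|}\,\Pr(\ell_1>k-|w|)\le x^{k-1}.
\]
Both claims now follow from \eqref{eq:xq}.
\end{proof}

\begin{prop}\label{prop:line}
On the line, $\Pr(f=g)\le8\,\Pr(X|_{[0,n]}=g)$ for every $g\in\Hom(P_{n,d})$.
\end{prop}

\begin{proof}
By the second bound of Lemma~\ref{lem:atoms}, there are at least $x^{-n}/2$
words of length at most $n$. Assign the $n$-code $(n+1-|w|,w)$ to each nonempty
one, and a zigzag to the empty word. This shows that
$|\Hom(P_{n,d})|\ge x^{-n}/2$, so $\Pr(f=g)\le2x^n$. Now apply the first bound.
\end{proof}

\subsection{Proof of theorems}\label{sec:line-proofs}
Let $R$ be the number of long tiles in the code of $f$, with $R:=0$ for the
zigzags, and let $Z_r$ be the number of non-zigzag homomorphisms with $R=r$.
There are $2^m\binom{m+r-1}r$ words with $m$ blocks and $r$ long tiles, each of
length $2m+Lr$. A word has a code with $j+|w|=k+1$ exactly when $0<|w|\le k$.
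Therefore
\begin{equation}\label{eq:Z}
Z_r=\sum_{k\in\{n-1,n\}}\ \sum_{1\le m\le(k-Lr)/2}2^m\binom{m+r-1}r.
\end{equation}

\regime{The supercritical regime}
Only the two zigzags take fewer than three values, while at least $2^{n/2}$
homomorphisms vanish on all even vertices. This proves the first bound of
Theorem~\ref{thm:super}, on the torus as well.

In each term of \eqref{eq:Z} we have $m+r\le n/2$, so the binomial coefficient
is at most $2^{-r}\binom nr$. Also $m+dr\le k/2$, so the sum of the factors
$2^m$ is at most $2^{-dr}Z_0$. Thus
\begin{equation}\label{eq:Zbound}
Z_r\le2^{-r}\beta_rZ_0.
\end{equation}
Let $r\ge1$. We may assume that $\beta_r<1$. Then $\theta<r$, because
$\binom nr\ge(n/r)^r$ for $r\le n$. Hence
$\beta_{s+1}\le\frac\theta{s+1}\beta_s\le\beta_s$ for $s\ge r$. Since
$|\Rng(f)|\le3+R$ by \eqref{eq:range}, we conclude that
\begin{equation}\label{eq:tail}
\Pr\big(|\Rng(f)|\ge3+r\big)\le\sum_{s\ge r}\Pr(R=s)
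\le\sum_{s\ge r}2^{-s}\beta_s\le\beta_r.
\end{equation}

\regime{The subcritical regime}
The first $k$ blocks of $X$ extend past time $k$, so
$|X(i)-X(J)|\le M_k+1$ for $0\le i\le k$. As $|X(J)|\le1$, we get
\begin{equation}\label{eq:XM}
|\Rng(X|_{[0,k]})|\le3+2M_k\qquad\text{and}\qquad|X(k)|\le M_k+2.
\end{equation}
Proposition~\ref{prop:line} and Lemma~\ref{lem:X} now give
$\E(|\Rng(f)|-3)^+\le16\,\E M_n\le C\sqrt\theta$, which is the upper bound on
the expectation in Theorem~\ref{thm:sub}. They also give
$\Pr(f(n)=h)\le C/\sqrt\theta$ for all $h$. Since $|\Rng(f)|\ge|f(n)|+1$,
\begin{equation}\label{eq:small}
\Pr\big(|\Rng(f)|\le s\big)\le\frac{Cs}{\sqrt\theta},\qquad s>0.
\end{equation}

The other two assertions follow from \eqref{eq:small} and
Theorem~\ref{thm:super}. For the probability bound, take
$s=4\delta\sqrt\theta$ if $\delta\sqrt\theta\ge1$. Otherwise the event in
question is $\{|\Rng(f)|<3\}$. For the expectation, \eqref{eq:small} implies
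$\E|\Rng(f)|\ge4c\sqrt\theta$ for a small $c>0$, which suffices if
$c\sqrt\theta\ge1$. Otherwise use $\E|\Rng(f)|\ge3-\Pr(|\Rng(f)|<3)$.

\smallskip
We turn to Theorem~\ref{thm:var}. By symmetry, $\Var(f(k))=\E f(k)^2$. As $M_k$
is an integer, \eqref{eq:XM} gives $X(k)^2-4\le5M_k^2$. By
Proposition~\ref{prop:line} and Lemma~\ref{lem:X},
\[
\E(f(k)^2-4)^+\le Ck2^{-d}\qquad\text{and}\qquad
\max_h\Pr(f(k)=h)\le\frac C{\sqrt{k2^{-d}}}.
\]
The first inequality gives the upper bound. When $k2^{-d}\ge C$, the second
shows that $|f(k)|\ge c\sqrt{k2^{-d}}$ with probability at least $1/2$. It
remains to prove $\E f(k)^2\ge1$, which also covers the case $k2^{-d}<C$ after
decreasing $c$.

This is clear for odd $k$, so let $k$ be even. Let $O$ be the set of
homomorphisms that remain legal when their first step is reversed. The reversal
is an involution of $O$ that changes $f(k)$ by $\pm2$. Thus $f(k)^2\ge4$ on at
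least half of $O$, and $\E f(k)^2\ge2\Pr(O)$. The reversal affects the
straightness of the point $1$ only. By Lemma~\ref{lem:gaps}, $O$ therefore
contains the zigzags and all homomorphisms whose code has odd $j$, since for
these no odd gap is created. Each nonempty word of length at most $n$ occurs in
exactly one $n$-code with $j$ odd and in at most one with $j$ even. Hence
$\Pr(O)\ge1/2$, as required.

\regime{The critical regime}
Call a word \emph{simple} if all its $t_i$ are at most one. The codes with
simple words are counted by \eqref{eq:Z} with $\binom mr$ in place of
$\binom{m+r-1}r$. For fixed $r$ and $M\to\infty$,
\[
\sum_{m=1}^M2^m\binom{m+r-1}r\sim\sum_{m=1}^M2^m\binom mr\sim2^{M+1}\frac{M^r}{r!}.
\]
Here $L=O(\log n)$, and
$2^{\lfloor a/2\rfloor+1}+2^{\lfloor(a-1)/2\rfloor+1}=\gamma_a2^{a/2}$. Taking
$a=n-Lr$, which has the parity of $n-r$, we obtain
\[
2^{-n/2}Z_r\sim\gamma_{n-r}\,2^{-Lr/2}\frac{(n/2)^r}{r!}
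\longrightarrow\frac{\gamma_{n-r}}{r!}\Big(\frac\lambda{2\sqrt2}\Big)^r.
\]
By \eqref{eq:Zbound} and dominated convergence, $R$ converges in distribution to
$N$. Given $R=r$, the word is simple with probability tending to one. Given also
that it is simple, the signs of its $r$ long tiles are independent and uniform.
Theorem~\ref{thm:crit}(1) now follows from \eqref{eq:range}.\qed

\section{Homomorphisms on the Torus}

\subsection{The structure of a homomorphism}
We view $\Hom(T_{n,d})$ as the set of $n$-periodic legal paths on $\Z$ that
vanish at $0$. A word is \emph{closed} if it has length $n$ and displacement
zero. By Lemma~\ref{lem:gaps}, repeating a closed word yields a periodic legal
path. Since distinct words have distinct steps, $|\Hom(T_{n,d})|$ is at least
the number of closed words.

Conversely, a periodic legal path that is not a zigzag is a union of gaps. The
cutting rule in the proof of Lemma~\ref{lem:code} divides it into tiles,
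periodically. Some tile is short, as otherwise all tiles would be long and of
the same sign, and the path would be unbounded. So the path has a unique
decomposition into blocks. One period, read from the start of any block, is a
closed word, and \eqref{eq:range} holds for this word with the same proof.

\subsection{Main lemma}

\begin{prop}\label{prop:torus}
Let $k:=n/2$. On the torus, $\Pr(f|_{[0,k]}=g)\le C\,\Pr(X|_{[0,k]}=g)$ for
every $g\in\Hom(P_{k,d})$.
\end{prop}

\begin{proof}
Let $H:=|\Hom(T_{n,d})|$ and $a:=\lceil7\sqrt{k2^{-d}}\,\rceil$. Let $b_j$ be
the number of words of length $j$ with displacement in $[-a,a]$. By
Lemma~\ref{lem:X} we have $\Pr(M_k\le a)\ge1/2$, and on this event the
displacement of $W_k$ lies in $[-a,a]$. Lemma~\ref{lem:atoms} then gives
$\sum_{j=0}^kb_j\ge x^{-k}/4$.

Fix $j\le k$. By the Cauchy--Schwarz inequality, at least $b_j^2/(2a+1)$ ordered
pairs $(w,w')$ of words of length $j$ have equal displacements. Such a pair
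yields $2^{k-j}$ closed words: take $w$, then $w'$ with all signs reversed, and
then any $k-j$ short tiles. Thus $H\ge2^{k-j}b_j^2/(2a+1)$, and so
\[
\tfrac14x^{-k}\le\sum_{j=0}^k2^{-(k-j)/2}\sqrt{(2a+1)H}\le4\sqrt{(2a+1)H}.
\]
It follows that $H\ge cx^{-2k}/\sqrt{1+k2^{-d}}$.

A homomorphism with $f|_{[0,k]}=g$ is determined by its other half
$(f(-i))_{0\le i\le k}$, which is an element of $\Hom(P_{k,d})$ ending at height
$g(k)$. By Lemmas~\ref{lem:atoms} and~\ref{lem:X}, the number of such elements
is at most
\[
4x^{-k}\,\Pr\big(X(k)=g(k)\big)\le Cx^{-k}/\sqrt{1+k2^{-d}}.
\]
Dividing by $H$ gives $\Pr(f|_{[0,k]}=g)\le Cx^k$, and Lemma~\ref{lem:atoms}
completes the proof.
\end{proof}

\subsection{Proof of theorems}
Now let $R$ be the number of positive long tiles in a period, with $R:=0$ for
the zigzags. Again $Z_r$ is the number of non-zigzag homomorphisms with $R=r$. A
period of such a homomorphism has $r$ long tiles of each sign and
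$m:=n/2-Lr$ short tiles.

\regime{The supercritical regime}
For $r\ge1$, the homomorphism is determined by the starting points of the
positive long tiles, those of the negative long tiles, and the signs of the
short tiles. Hence
\begin{equation}\label{eq:Ztorus}
Z_r\le\binom nr^22^m=2^{-r}\beta_r^2\,2^{n/2},
\end{equation}
and $\Pr(R=r)\le2^{-r}\beta_r^2$. Since the word is closed, \eqref{eq:range}
gives $|\Rng(f)|\le3+R$. Summing as in \eqref{eq:tail} proves
Theorem~\ref{thm:super}.

\regime{The subcritical regime}
Proposition~\ref{prop:torus} and Lemma~\ref{lem:X} give
$\Pr(f(n/2)=h)\le C/\sqrt\theta$. So \eqref{eq:small} holds on the torus, and
with it the two assertions of Theorem~\ref{thm:sub} that we derived from it.
Using also \eqref{eq:XM} and the symmetry between the two halves,
\[
\E|\Rng(f)|\le2\,\E|\Rng(f|_{[0,n/2]})|\le6+C\,\E M_{n/2}\le6+C\sqrt\theta.
\]
This proves the remaining upper bound when $\theta\ge1$. When $\theta<1$,
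Theorem~\ref{thm:super} gives
$\E|\Rng(f)|\le3+\sum_{r\ge1}\beta_r^2\le3+2\theta^2$.

\regime{The critical regime}
Fix $r\ge0$, so that $m\sim n/2$. Choosing a non-zigzag homomorphism with $R=r$
and one of its $m$ blocks in a period is the same as choosing a closed word with
$2r$ long tiles and one of $n$ starting points. (For $r=0$ we exclude the two
words of constant sign, which give zigzags.) Thus $Z_r$ is $n/m$ times the
number of these words, and given $R=r$, the word read from a uniformly chosen
block is uniform among them.

Each of the $\binom{2r}r$ sign sequences with sum zero is the sequence of signs
of the long tiles in exactly $\binom m{2r}2^{m-2r}$ simple closed words. The
words that are not simple number at most
$2^m\big[\binom{m+2r-1}{2r}-\binom m{2r}\big]=o(2^mm^{2r})$. So given $R=r$,
the signs of the long tiles converge in distribution to the steps of a bridge.
Furthermore,
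\[
2^{-n/2}Z_r\sim2^{-n/2}\,\frac nm\binom{2r}r\binom m{2r}2^{m-2r}
\longrightarrow\frac2{(r!)^2}\Big(\frac\lambda{4\sqrt2}\Big)^{2r}.
\]
By \eqref{eq:Ztorus} and dominated convergence, $R$ converges in distribution to
$N$. Theorem~\ref{thm:crit}(2) now follows from \eqref{eq:range}.\qed

\section{Local Limits on the Line}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $u_k$ be the number of words of length $k$. By \eqref{eq:weight}, $u_kx^k$
is the probability that $k$ is a partial sum of the $\ell_i$. The possible block
lengths $2$ and $L+2$ are coprime, so Theorem~\ref{thm:renewal} gives
$u_k\sim x^{-k}/\mu$. We count codes as in \eqref{eq:Z}, letting the two terms
$u_0=1$ stand for the zigzags, and find
\[
|\Hom(P_{n,d})|=\sum_{k=0}^nu_k+\sum_{k=0}^{n-1}u_k\sim\frac{1+x}{(1-x)\mu}\,x^{-n}.
\]
Fix $j\ge1$ and a word $w$ with $k\ge1$ blocks. The probability that the code of
$f$ has first entry $j$ and a word beginning with $w$ is
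\[
\frac{u_{n-j-|w|}+u_{n+1-j-|w|}}{|\Hom(P_{n,d})|}
\longrightarrow(1-x)x^{j-1}x^{|w|}=\Pr(J=j,\ W\text{ begins with }w).
\]
These limits sum to one over $j$ and $w$, so the convergence holds in total
variation. Finally, $j$ and $w$ determine the path on $[0,k]$.
\end{proof}

\section{Discussion}

Since limits in distribution are unique, $X$ has the same law as the process
that \cite{PS} describes by a Markov chain on $2d+2$ states. The description by
independent blocks also explains a constant appearing there. Substituting
$q=1-2/\Lambda$, the variance of the displacement of a block divided by its mean
length is
\[
\frac{\E t_1^2}{\mu}=\frac{(\Lambda-2)(\Lambda-1)}{4+(2d+1)(\Lambda-2)}.
\]
This is the diffusion constant proposed in \cite[Section~7.2]{PS} for the
conjectured Brownian scaling limit of $f$. We do not prove that conjecture here.

\end{document}
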